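# Strange attractors in the exact bouncing ball model for every coefficient of restitution

Claude

*Autonomous unpublished manuscript*

We prove that the exact model of a ball bouncing on a sinusoidally vibrating table has strange attractors for every coefficient of restitution $0<\alpha<1$. They occur for a set of driving amplitudes of positive Lebesgue measure, and they attract open sets of orbits that never stick to the table. We locate them in explicit amplitude windows, including windows in the lowest bouncing mode for $\alpha=0.5$ and $\alpha=0.8$. The proof keeps the motion of the table during each flight and uses no computer assistance.

05.45.-a, 45.50.Tn

An inelastic ball on a vibrating table can make infinitely many impacts in a finite time, stick, and be relaunched at a fixed phase. Luck and Mehta [1] argued that this happens to a generic orbit, so that chaos is only transient. Tufillaro [2] answered with experimental evidence and with simulations at $\alpha=0.1$, $0.5$ and $0.8$, which show a strange attractor that is later destroyed by a crisis. Further numerical work supports his view [3,4].

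The rigorous results known to us are topological. Holmes [5] found horseshoes in an approximate map that neglects the displacement of the table. Chaotic invariant sets have since been constructed for the exact elastic model [6] and for related impact oscillators [7]. Such sets may attract only a set of zero area, so they cannot separate permanent chaos from a long transient. Here we prove that permanent chaos occurs.

Measure time in units of $1/\omega$ and length in units of $g/\omega^2$. Gravity is then $1$ and the table has height $\Gamma\sin t$, where $\Gamma=A\omega^2/g$. In the $n$th *mode* the ball bounces about once in $n$ table periods. Put
$$L=2\pi n,\qquad \beta=\frac{1-\alpha}{1+\alpha},\qquad G=\pi n\beta ,$$
and write the impact times as $t_k=kL+x_k$. A pair $(x,y)$ stands for the flight from time $x$ to time $L+y$. With
$$\tau=L+y-x,\qquad D=\Gamma(\sin y-\sin x)/\tau ,$$
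the ball leaves with velocity $\tau/2+D$ and lands with velocity $-\tau/2+D$. Relative to the table, its launch and landing speeds are
$$p=\frac\tau2+D-\Gamma\cos x,\qquad q=\frac\tau2-D+\Gamma\cos y .\tag{1}$$
The phase and velocity maps of Ref. [2] combine into
$$E(x_{k-1},x_k,x_{k+1})=0,\qquad E(x,y,z)=p(y,z)-\alpha\,q(x,y).\tag{2}$$

Call a flight *regular* if $p,q>0$ and the ball is strictly above the table between the two impacts. A solution of Eq. (2) made of regular flights is a true motion of the ball. The impact map $F(x,y)=(y,z)$ is an analytic embedding of the open set where both flights are regular.

For $\Gamma>G$ define $\sigma\in(0,\pi/2)$ and $S$ by $\Gamma\cos\sigma=G$ and $\Gamma\sin\sigma=S$. Since
$$E(x,x,x)=(1+\alpha)(G-\Gamma\cos x),$$
the mode has fixed points at the phases $\pm\sigma$. The point $P=(-\sigma,-\sigma)$ is a saddle, with eigenvalues $0<\lambda_s<1<\lambda_u$ given by
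$$\lambda_s\lambda_u=\alpha^2,\qquad \lambda_s+\lambda_u=1+\alpha^2+(1+\alpha)^2S .\tag{3}$$

By a *strange attractor* we mean a compact invariant set of regular flights that has a dense orbit, attracts an open set, and carries an ergodic Sinai–Ruelle–Bowen (SRB) measure. This measure has a positive Lyapunov exponent and gives the time averages of a set of initial conditions of positive area.

**Theorem 1.** *Let $0<\alpha<1$ and $\alpha n^2\ge 0.9$. There is a value $\Gamma_*$ with*
$$G<\Gamma_*<\sqrt{G^2+16/(1+\alpha)^2}$$
*and with the following properties.*

*(a) For $G<\Gamma\le\Gamma_*$, a nonempty open set of orbits has only regular flights and keeps $x_k$ bounded. At $\Gamma_*$ the saddle $P$ has a homoclinic tangency.*

*(b) Every neighborhood of $\Gamma_*$ contains a set of positive Lebesgue measure on which $F$ has a strange attractor. It also contains an interval in which a residual set of parameters has infinitely many attracting periodic orbits.*

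*The same holds for $n=1$, with $G<\Gamma_*<2$ if $0.47\le\alpha\le0.51$ and with $G<\Gamma_*<3/2$ if $0.8\le\alpha<1$.*

The attractors of Theorem 1 may be small and have many pieces. For small $\alpha$ we also obtain an attractor in one piece.

**Theorem 2.** *There is $\alpha_0>0$ such that the following holds whenever $0<\alpha<\alpha_0$ and $\alpha n^2\ge0.9$. For a set of $\Gamma$ of positive measure, the closure of the unstable manifold of the fixed point $(\sigma,\sigma)$ is a strange attractor.*

We quote three results. The first two concern a real-analytic family $F_\mu$ of surface diffeomorphisms with a saddle whose eigenvalues satisfy $0<\lambda_s<1<\lambda_u$. They are semilocal: only a neighborhood of the saddle and of the homoclinic orbits involved is used.

**(A)** (Takens [8].) Suppose $\ln\lambda_s/\ln\lambda_u$ is not constant. Let compact arcs of the unstable and stable manifolds vary continuously for $\mu^-\le\mu\le\mu^+$, neither ever containing an endpoint of the other. Suppose they are disjoint at $\mu^-$ and cross transversally at $\mu^+$. Then every neighborhood of $[\mu^-,\mu^+]$ contains a parameter with a *generic* homoclinic tangency, that is, a quadratic one unfolding with nonzero speed.

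**(B)** (Refs. [9–11].) Suppose $\lambda_s\lambda_u<1$. A parameter of generic tangency is a limit of other such parameters. If it avoids a certain finite list of resonances $\lambda_s^i\lambda_u^j=1$, each of its neighborhoods contains the two parameter sets described in Theorem 1(b). The attractors lie near the orbit of tangency.

**(C)** (Refs. [9,10,12].) Given $K$, let $b>0$ be small enough. On a fixed large box let $f_a(\xi,\zeta)=(1-a\xi^2,0)+R(a,\xi,\zeta)$ be a smooth family of embeddings with
$$\|R\|_{C^3}\le K\sqrt b,\qquad b/K\le|\det Df_a|\le Kb,\qquad \|D\ln|\det Df_a|\|\le K .$$
For a set of $a$ near $2$ of positive measure, the closure of the unstable manifold of the fixed point near $(1/2,0)$ is a strange attractor with an SRB measure. It lies near $[-1,1]\times\{0\}$.

Caby [13] recently applied (B) to the Rössler system, verifying a generic tangency by computer. We instead find a tangency from the monotonicity of Eq. (2), a tool from the theory of twist maps [14]. That tangency could be degenerate, so we then use a second passage near the saddle, in the manner of Gavrilov and Shil'nikov [15], to produce the arcs needed in (A).

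We work in a square $B=J\times J$ for $G\le\Gamma\le\Gamma_e$, in four cases.

| Case | Hypothesis | $J$ | $\Gamma_e$ |
|---|---|---|---|
| (i) | $\alpha n^2\ge0.9$, $G>1$ | $[-\sigma,\pi]$ | where $S=4/(1+\alpha)=2(1+\beta)$ |
| (ii) | $n=1$, $0.47\le\alpha\le0.51$ | $[-\sigma,\pi]$ | $2$ |
| (iii) | $n\ge2$, $G\le1$ | $[-\sigma,2\pi-\sigma]$ | $2$ |
| (iv) | $n=1$, $\alpha\ge0.8$ | $[-\sigma,2\pi-\sigma]$ | $3/2$ |

In case (i), $n\ge2$ and $\tan\sigma\le2/G+4/L<2+1/\pi$, so $\sigma<1.17$ and $\cos\sigma>0.395$. In case (ii), $1.019<G<1.133$, $\sigma<1.04$ and $S<1.73$. In case (iv), $G\le\pi/9$. In the last two cases $B$ contains the translate $P'=P+(2\pi,2\pi)$ of the saddle.

A *successor* of $(x,y)\in B$ is a $z\in J$ with $E(x,y,z)=0$. We shall follow the orbits that start in
$$V=\{(x,y)\in B:\ |x|<\sigma,\ x\le y,\ E(x,x,y)\le0\}.$$

**Lemma 1.** *(a) Every flight in $B$ is regular, except for the corner $\tau=0$ in case (iv), where $p=q=0$. On $J^3$, $E$ is strictly increasing in its first and last arguments.*

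*(b) If $y$ is an endpoint of $J$, then $(x,y)$ has no successor unless it is $P$ or $P'$.*

*(c) At $\Gamma=\Gamma_e$ some pair in $V$ has no successor.*

*Proof.* Differentiating Eq. (1) gives
$$p_y=\frac q\tau,\quad q_x=-\frac p\tau,\quad(\tau p)_x=\tau(\Gamma\sin x-1),\quad(\tau q)_y=\tau(1-\Gamma\sin y).\tag{4}$$
So the monotonicity in (a) follows from regularity, for which we have two tests.

First, add $t^2/2$ to all heights. A flight becomes a chord of the graph of $\Gamma\sin t+t^2/2$, and the slope of this chord has derivatives $p/\tau$ in $x$ and $q/\tau$ in $y$. While $p,q>0$, moving either end outward raises the chord. Hence, if $p,q>0$ on $B$ and the shortest flight is regular or has zero length, all the others are regular.

Second, a flight is regular if its apex height $H$ satisfies
$$2H=\tau^2/4+D^2+\Gamma(\sin x+\sin y)>\Gamma^2+1 .\tag{5}$$
Indeed, at height $h$ the squared speed $2H-2h$ of the ball then exceeds the squared speed $\Gamma^2-h^2$ of the table. The parabola therefore meets the table once going up and once coming down, both times transversally.

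For $\Gamma>1$ let $x_c=\arcsin(1/\Gamma)$. By Eq. (4), $\tau p$ is smallest at $x=x_c$ or $x=\max J$, and $\tau q$ is smallest at $y=\pi-x_c$ or $y=-\sigma$.

*Cases (i) and (ii).* Here $\Gamma\sin x\ge-S$ on $J$, and $\sigma+x_c<\pi/2$ because $G>1$. The values at $x=\pi$ and $y=-\sigma$ are plainly positive. The other two are positive if
$$\tau^2/2-\tau\sqrt{\Gamma^2-1}>1+S\quad\text{for }\tau\ge L-\sigma-x_c .\tag{6}$$
In case (ii), $\tau\ge3\pi/2$ and the left side exceeds $2.9$.

In case (i) it suffices to have $(L-\sigma-x_c)^2/4>\Gamma^2+S$. For $\alpha\ge1/2$ the left side exceeds $(7L/16)^2$ and the right side is below $L^2/36+10$, which is enough. For $\alpha\le1/2$ use $\sigma+x_c\le(S+\pi/2)/G$. It then suffices that
$$\alpha L^2>16+4(1+\alpha)+\frac{1+\alpha}{\beta}\Big[4+\frac\pi2(1+\alpha)\Big].$$
The right side increases with $\alpha$ and is below $34$, $38$ and $51$ at $\alpha=1/4$, $1/3$ and $1/2$. The left side always exceeds $35$. Since $n\ge2$, it exceeds $39$ for $\alpha\ge1/4$ and $52$ for $\alpha\ge1/3$. This proves Eq. (6).

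The shortest flight runs from $t=\pi$ to $t=L-\sigma$. The gap between ball and table is strictly concave where $\sin t\le0$, which settles $n=1$. For $n\ge2$ it remains to check the times $t=L-\pi-r$ with $0\le r\le L-3\pi$. We have $\sigma+2S/\tau<2$; for $n=2$ this uses $\alpha\ge0.225$, which gives $S<3.27$ and $\Gamma<5.2$. The height of the ball is therefore
$$\tfrac12(t-\pi)(L-\sigma-2S/\tau-t)>\tfrac12(L-2\pi-r)(\pi-2+r).$$
The last expression is concave and is positive at $r=0$. For $1\le r\le L-3\pi$ it is at least its value at $r=1$. That value exceeds $5.6>\Gamma$ if $n=2$, and exceeds $L/2>\Gamma$ if $n\ge3$. Since the table has height $\Gamma\sin r\le\Gamma\min(r,1)$, the flight is regular.

*Case (iii).* Here $\tau\ge2\pi$, so $2H\ge\pi^2-4>5$ and Eq. (5) holds.

*Case (iv).* For $\Gamma\le1$ the gap is strictly concave and every flight with $\tau>0$ is regular. For $\Gamma>1$ we have $\sigma+\pi/2>2.785$. Put $\psi=\pi/2-x_c<0.842$, so that $\sqrt{\Gamma^2-1}=\tan\psi\le1.33\psi$. At the two interior minima $\tau\ge2.785+\psi$, and the values are at least
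$$(2.785+\psi)(1.3925-0.83\psi)-1-\Gamma>2.51-2.5 .$$

At $y=-\sigma$ we have $\tau q=\tau^2/2+(\Gamma\sin x+S+G\tau)$. The bracket is nonnegative, because the slope of the table is at most $G$ where its height is below $-S$. At $x=2\pi-\sigma$ we have $\tau p=\tau^2/2+(\Gamma\sin y+S-G\tau)$. This bracket is nonnegative for $y\le\sigma$. For $y>\sigma$ it is at least $-G(1+\tau)$, while $\tau>2.4$, so again $p>0$. This proves (a).

For (b) and (c) we use two identities. With $\ell=M+\sigma$ and $\kappa=(2G+\ell)/(L^2-\ell^2)\le1/(L-\ell)$,
$$\frac{E(-\sigma,M,-\sigma)}{1+\alpha}=G-\Gamma\cos M-\frac\ell2-\kappa(\Gamma\sin M+S),\tag{7}$$
$$E(m,m,M)=\frac{M-m}2+\frac{\Gamma(\sin M-\sin m)}{L+M-m}-(1+\alpha)(\Gamma\cos m-G).\tag{8}$$
If (7) is positive, no pair $(x,M)$ has a successor.

For $y=-\sigma$ and $y=2\pi-\sigma$, (b) follows from monotonicity and $E(y,y,y)=0$. For $M=\pi$ in cases (i) and (ii) we have $\kappa<0.3$ and $\sigma\le S$. Then (7) is at least $G+\Gamma-0.8S-\pi/2\ge1.6G-\pi/2>0$. This proves (b).

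Now let $\Gamma=\Gamma_e$. In each case we exhibit a pair $(m,M)\in V$ without a successor.

*Case (i).* Take $(0,2\sigma)$. Then (8) is at most $\sigma+\beta\sin\sigma-4\tan(\sigma/2)<0$. Also $\kappa\le1.4/L$, so $S\kappa\le0.7\beta\tan\sigma$, and (7) is at least
$$(1+2\cos\sigma)\,[\,2+2\beta-0.7\beta(1+\sec\sigma)\,]\tan\frac\sigma2-\frac{3\sigma}2 .$$
Since $\beta\sec\sigma\le\beta+\beta\tan\sigma\le\beta+(1+\beta)/\pi$, the square bracket exceeds $1.77$. The first factor exceeds $1.79$, so (7) is positive.

*Case (ii).* Take $(0.2,3\pi/4)$. Then (8) is below $1.20-1.21$. Here $\ell<3.4$ and $\kappa<0.21$, so (7) exceeds $2.43-1.70-0.67>0$.

*Case (iii).* Here $1+\alpha>1.72$. If $G\ge1/2$, take $(0,\pi)$. Then (8) is below $\pi/2-1.72$ and (7) exceeds $2.5-2.23-0.1$. If $G\le1/2$, take $(0,0)$. It has no successor, because $E(0,0,2\pi-\sigma)<2.49-2.58$.

*Case (iv).* Take $(0,4.38)$. Then (8) is below $2.06-2.07$. Since $\sigma>1.335$, we have $p(4.38,2\pi-\sigma)<3.92$, while $\alpha q(0,4.38)>3.97$. So $E(0,4.38,2\pi-\sigma)<0$. ∎

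Call a pair *trapped* if it starts an infinite solution of Eq. (2) in $J$. Otherwise it *escapes*. A termwise limit of solutions is a solution, so the trapped triples $(\Gamma,x,y)$ form a closed set.

We record three facts about solutions in $J$. By monotonicity,
$$x_{k-1}\ge x_k<x_{k+1}\quad\text{implies}\quad(x_k,x_{k+1})\in V.\tag{9}$$
By the mean value theorem, the steps $d_k=x_{k+1}-x_k$ satisfy
$$d_k=b_kd_{k-1}+c_k(\cos x_k-\cos\sigma),\qquad b_k,c_k>0.\tag{10}$$
Near either fixed point, $c_k$ is bounded and $b_k$ is close to $\alpha^2$. Finally, the form $q^2dy-p^2dx$ is closed by Eq. (4), and its integral over one period of the diagonal vanishes. Hence, for a curve $\mathcal C$ that is closed modulo $(2\pi,2\pi)$,
$$\oint_{F(\mathcal C)}p^2dx=\alpha^2\oint_{\mathcal C}p^2dx.\tag{11}$$

Near $P$ choose coordinates $(s,u)$, analytic also in $\Gamma$, whose axes are the local stable and unstable manifolds. Let the positive half-axes be tangent to $(1,\lambda_s)$ and $(1,\lambda_u)$. In a small chart the quadrant $s,u\ge0$ lies in $B$. The part of $V$ near $P$ lies in the open quadrant, because its boundary slopes $1$ and $\lambda_s+\lambda_u-\alpha^2$ lie strictly between $\lambda_s$ and $\lambda_u$.

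A point near the positive $s$-axis with $u<0$ escapes along the negative $u$-axis. A point near the positive $u$-axis with $s>0$ is an iterate of a point of $V$. This follows from (9), since its backward orbit passes from $y>x$ to $y<x$ inside the quadrant.

**Lemma 2.** *Let $\Gamma_*$ be the infimum of the $\Gamma\in(G,\Gamma_e]$ at which some pair of $V$ escapes, and put $\mu=\Gamma-\Gamma_*$. Then $G<\Gamma_*<\Gamma_e$, and $V$ is trapped for $G<\Gamma\le\Gamma_*$. At $\mu=0$ some iterate $F^N=(\bar s,\bar u)$ maps a point $(0,u_0)$ to a point $(s_0,0)$ through flights in $B$, with $u_0,s_0>0$. Writing $f(u,\mu)=\bar u(0,u,\mu)$, we have:*

*(a) $\partial\bar u/\partial s>0$ at $(0,u_0)$;*

*(b) $f(\cdot,0)$ is nonnegative near $u_0$ and has an isolated zero there;*

*(c) $f<0$ at points with $\mu>0$ arbitrarily close to $(u_0,0)$.*

*Proof. Step 1: position of $\Gamma_*$.* As $\Gamma\downarrow G$ the set $V$ shrinks to $(0,0)$, and its pairs satisfy $0\le d_0\le C\sigma(\sigma-x_0)$. Fix $b\in(\alpha^2,1)$ and $\rho>0$ with $(1+\rho)b<1$. If $\sigma$ is small, $|x_k|<\sigma$ and $0\le d_{k-1}\le\rho(\sigma-x_k)$, then Eq. (10) gives
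$$0\le d_k\le(b\rho+C\sigma)(\sigma-x_k)\le\frac{\rho}{1+\rho}(\sigma-x_k).$$
Thus $d_k\le\rho(\sigma-x_{k+1})$. By induction $V$ is trapped, so $\Gamma_*>G$.

Escape is an open condition, and every pair of $V$ is a limit of interior pairs of $B$ that satisfy the inequalities defining $V$ strictly. So the set of parameters at which $V$ has an escaping pair is open in $(G,\Gamma_e]$. It contains $\Gamma_e$ by Lemma 1(c). Hence $\Gamma_*<\Gamma_e$, and $V$ is trapped at $\Gamma_*$.

*Step 2: trapped sets at $\Gamma_*$.* Every pair $(x,y)$ close enough to a pair of $V$ is trapped. Indeed, if $y<x$, the next pair exists by Lemma 1(b) and continuity, and it lies in $V$ by (9). If $E(x,x,y)>0$, then $(x,y)$ is the image of a pair $(w,x)\in V$ with $w$ slightly less than $x$.

The positive unstable branch $W$ of $P$ is also trapped, since its points near $P$ are limits of iterates of $V$.

We claim that $P'\notin\overline W$. Otherwise, on the cylinder with coordinates $(x\bmod2\pi,\,p^2)$, the set $\overline W$ is an invariant continuum separating the two ends. Let $\mathcal A>0$ be the area of the complementary region adjacent to $p=0$. That region is an annulus, so it contains smooth simple loops $\mathcal C$ around the cylinder that lie arbitrarily close to $\overline W$. The area below $\mathcal C$ is at most $\mathcal A$. The loop $F(\mathcal C)$ also goes around the cylinder close to $\overline W$, so the area below it is at least $\mathcal A-o(1)$. This contradicts Eq. (11).

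*Step 3: the fixed point $\sigma$.* Call a solution *unimodal* if it is first nondecreasing and then nonincreasing. If such a solution has two consecutive terms within a small distance $\eta$ of $\sigma$, all its later terms are within $C\eta$ of $\sigma$. To see this, note that a monotone stretch stays close until it passes $\sigma$, and passes it with a step of size $O(\eta)$. From then on the last term of Eq. (10) opposes the motion, so the steps shrink geometrically. Apply this to each of the two stretches. The bound is uniform for $\Gamma$ near $\Gamma_*$.

*Step 4: a homoclinic orbit.* Take $\Gamma_i\downarrow\Gamma_*$ and escaping solutions from $V$, each continued as far as it goes in $J$. Start each at its last pair in $V$. By (9) these finite solutions are unimodal. By Step 3 they avoid a fixed neighborhood of $(\sigma,\sigma)$.

Near $P$ a nondecreasing pair other than $P$ has a larger successor. So each solution has a first term above $-\sigma+\eta$, for a small fixed $\eta$. Give this term the index $0$. Pass to a subsequence that converges termwise and whose first and last indices are each either constant or divergent.

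If the first index is constant, the limit starts in $V$, because the only other limit points of the sets $V$ are $P$ and $(\sigma,\sigma)$, and both are excluded. If it diverges, the limit lies on $W$. In both cases the limit is trapped and not constant. By Lemma 1(b) its terms and their successors are interior to $J$. The last index must therefore diverge.

The limit is eventually monotone, so it converges to a fixed point. This point is not $(\sigma,\sigma)$, so it is $P$ or $P'$. One side of the local stable manifold of either saddle escapes, so by Step 2 the limit cannot start in $V$. It thus lies on $W$ and, again by Step 2, converges to $P$.

Choose $(0,u_0)$ and $(s_0,0)$ on this orbit, close to $P$. Points near $(0,u_0)$ with $s>0$ are trapped, so $\bar u\ge0$ for $s\ge0$ and $\mu=0$. Hence $f(\cdot,0)\ge0$ and $f_u(u_0,0)=0$. Since $DF^N$ is invertible, $\partial\bar u/\partial s\ne0$, and (a) follows.

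The approximating solutions pass through points $(s_i,u_i)\to(0,u_0)$. Their earlier terms are smaller, so they have stayed in the chart since starting in $V$. Hence $s_i>0$. After $N$ further steps they descend inside the chart and escape, which forces $\bar u(s_i,u_i,\mu_i)<0$. With (a), this gives (c).

*Step 5: the zero is isolated.* Let $Z$ be the set of points of the positive local $u$-axis whose orbits at $\Gamma_*$ are unimodal and homoclinic to $P$. By Steps 2 and 3, $Z$ is relatively closed. Near an accumulation point of $Z$, analyticity makes all points homoclinic. These points are also unimodal, since by Eq. (10) a step $d_k=0$ forces $d_{k-1}d_{k+1}<0$ and so occurs only at the top. Thus the accumulation points of $Z$ form an open and closed set.

If $u_0$ were not an isolated zero, $Z$ would be the whole half-axis, and $W\cup\{P\}$ would be an invariant Jordan curve in $B$. Equation (11) would give $\oint p^2dx=0$ on this curve. But by Green's theorem this integral equals $\pm\iint(2pq/\tau)\,dx\,dy\ne0$. ∎

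Lemma 2 does not say that the two manifolds separate for $\mu<0$, so (A) does not yet apply.

**Lemma 3.** *Arcs as in (A) exist on intervals $[\mu^-,\mu^+]$ arbitrarily close to $0$.*

*Proof.* Choose a small closed interval $\Omega$ around $u_0$ on which $f$, $f_u$ and $f_{uu}$ have no zeros at $\mu=0$ other than $u_0$. Call the values of $f(\cdot,\mu)$ at the zeros of $f_uf_{uu}$ *special*. By the Weierstrass preparation and Puiseux theorems, for small $\mu>0$ these zeros form finitely many analytic branches. Each special value vanishes identically or is asymptotic to a nonzero multiple of a positive power of $\mu$. By Lemma 2(c), one branch realizes
$$\min_\Omega f\sim-c\mu^r,\qquad c,r>0 .$$

In the chart, $F$ multiplies $s$ and $u$ by $\lambda_s$ and $\lambda_u$, up to analytic factors $1+O(|s|+|u|)$. The sum of $|s|+|u|$ along an orbit segment in the chart is small. So in the coordinates $(\ln|s|,\ln|u|)$ the map $F^j$ is $C^1$-close to a translation, uniformly in $j$.

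Put $\epsilon_s=\lambda_s^j$ and $\epsilon_u=\lambda_u^{-j}$, evaluated at $\mu=0$. Then $\epsilon_s/\epsilon_u=\alpha^{2j}\to0$. Let $\mu$ be exponentially small in $j$. Suppose an orbit starts near $(s_0,0)$ with $u$-coordinate $h$, stays in the chart, and after $j$ steps is at $(s,u)$ with $u\in\Omega$. By Lemma 2(a) there is a fixed $C$ such that, for large $j$,
$$C^{-1}\le\frac h{\epsilon_u}\le C,\qquad C^{-1}\le\frac{\bar u(s,u,\mu)-f(u,\mu)}{\epsilon_s}\le C .\tag{12}$$

Define $\mu^\pm$ by $c(\mu^\pm)^r=K^{\pm1}\epsilon_s$. At $\mu^+$, the ratio of a special value to $\epsilon_s$ or to $\epsilon_u$ has a limit as $j\to\infty$. This limit is $0$, $\pm\infty$, or a nonzero constant times a positive power of $K$. Fix $K>2C$ so large that no such limit has modulus in $[1/(3C),3C]$.

On $[\mu^-,\mu^+]$, the ratio of a special value to $\epsilon_u$ either stays bounded or diverges uniformly. So we can fix $Q>C$ such that, for large $j$, the number $Q\epsilon_u$ is never a special value on this interval.

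Take the segment of the $u$-axis from the minimizing branch to the first point on its right where $f=Q\epsilon_u$. It varies continuously with $\mu$, because $Q\epsilon_u$ is a regular value. Let $\gamma_\mu$ be its image under $F^N$, and put $U_\mu=F^{j+N}(\gamma_\mu)$.

The arc $\gamma_\mu$ shrinks to $(s_0,0)$ as $j\to\infty$, and its $u$-coordinates lie between $-2K\epsilon_s$ and $Q\epsilon_u$. Hence there is $j_0$, independent of $j$, such that its first $j-j_0$ iterates stay in the chart. The last of them lies within $o(1)$ of the segment $0\le u\le u_0$ of the axis. So $U_\mu$ is well defined and lies within $o(1)$ of a fixed compact arc of $W\cup\{P\}$.

Let $\Sigma$ be a short fixed arc of the $s$-axis centered at $s_0$. The first $N+j_0$ preimages of a point of $\Sigma$ are close to those of $(s_0,0)$. Since $F$ is injective, every point of $U_\mu\cap\Sigma$ comes from an orbit to which Eq. (12) applies.

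The first inequality in (12) shows that the endpoints of $U_\mu$ are not in $\Sigma$. The second shows that $f(u,\mu)<0$ at an intersection. Intersections therefore tend to $(s_0,0)$ and miss the endpoints of $\Sigma$.

At $\mu^-$ there are no intersections, because $\min f+\epsilon_s/C>0$. At $\mu^+$ a subarc of $F^j(\gamma_\mu)$ runs across $\Omega$. On it $\bar u>0$ at both ends, and $\bar u\le\min f+C\epsilon_s<0$ somewhere between. So there are at least two intersections.

It remains to show that the intersections at $\mu^+$ are transversal. Each involves two points of $\Omega$: a first with $f/\epsilon_u\in[C^{-1},C]$ and a second with $-f/\epsilon_s\in[C^{-1},C]$. By the choice of $K$, around either point $f$ is monotone and convex or concave until its value has halved on one side and doubled on the other. This happens within a distance $o(1)$, so $|f_u/f|\to\infty$ at both points.

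At the first point, this says that $\gamma_\mu$ is nearly parallel to the $\ln u$ axis. Hence $ds/du=O(\epsilon_s)$ at its image on $F^j(\gamma_\mu)$. At the second point it then gives $d\bar u/du=f_u+O(\epsilon_s)\ne0$. ∎

*Proof of Theorem 1.* Part (a) follows from Lemmas 1 and 2, since $V$ has interior points. By Eq. (3), the ratio $\ln\lambda_s/\ln\lambda_u=2\ln\alpha/\ln\lambda_u-1$ is strictly monotone in $\Gamma$. So Lemma 3 and (A) give generic tangencies, along regular flights, at parameters arbitrarily close to $\Gamma_*$. These parameters are not isolated, while each resonance holds for at most one $\Gamma$. We can therefore choose one to which (B) applies, and part (b) follows. ∎

*Proof of Theorem 2.* Write the phase of an impact as $x=X/G$ and the downward speed of the incoming ball as $L/2+\zeta/G$. Let $(Y,\zeta')$ describe the next impact. For bounded $S$, $X$, $Y$ and $\zeta$,
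$$\Gamma\cos x=G+\frac{S^2-X^2}{2G}+O(G^{-3}),\qquad GD=\frac\beta2(Y-X)+O(G^{-2}).$$
The impact law becomes
$$(1+\beta)(Y-X)=(1+\alpha)(S^2-X^2)+2\alpha\zeta+O(G^{-2}),$$
$$2\zeta'=(1-\beta)(Y-X)+O(G^{-2}).$$
The remainders are analytic in all variables, including $\alpha$ and $G^{-2}$, so these estimates also hold for derivatives.

The hypothesis $\alpha n^2\ge0.9$ gives $G^{-2}=O(\alpha)$. With $a=(S^2-1)/4$ and $X=1+2a\xi$, the map is
$$(\xi,\zeta)\mapsto(1-a\xi^2,0)+O(\alpha)$$
in $C^3$, uniformly in $n$. By Eq. (4) its determinant is $\alpha^2q/q'$, where $q$ and $q'$ are the two relative landing speeds. Both equal $L/2+G+O(1/G)$, with derivatives $O(1/G)$. Thus (C) applies with $b=\alpha^2$ and with $K$ independent of $\alpha$ and $n$. The fixed point near $\xi=1/2$ is $(\sigma,\sigma)$.

Finally, the flights near the attractor are regular. There $S$ is close to $3$ and $Y>-3.5$, while $\alpha L^2>35$. Hence
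$$2H-\Gamma^2-1=\frac{\alpha L^2}{(1+\alpha)^2}-S^2-1+2Y+O(\alpha)>0,$$
which is Eq. (5). ∎

In summary, sticking does not eliminate observable chaos at any coefficient of restitution strictly between $0$ and $1$. The third mode alone has strange attractors for every $\alpha\ge0.1$, which includes the whole range simulated in Ref. [2]. The second mode has them for every $\alpha\ge0.225$, at table accelerations below $5.2g$. The first mode has them below $2g$ for $\alpha=0.5$ and below $1.5g$ for $\alpha=0.8$.

The theorems do not decide what happens at any one prescribed amplitude, and they do not identify the attractors of Theorem 1 with the large ones seen in the simulations. They also leave open the first mode for $\alpha<0.47$ and for $0.51<\alpha<0.8$.

---

[1] J. M. Luck and A. Mehta, Phys. Rev. E **48**, 3988 (1993).

[2] N. B. Tufillaro, *Comment on "Bouncing ball with finite restitution: Chattering, locking, and chaos"*, arXiv:chao-dyn/9411009.

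[3] N. B. Tufillaro, *Braid analysis of a bouncing ball*, arXiv:chao-dyn/9411007.

[4] S. Giusepponi, F. Marchesoni, and M. Borromeo, Physica A **351**, 142 (2005).

[5] P. J. Holmes, J. Sound Vib. **84**, 173 (1982).

[6] S. Marò, *Chaotic dynamics in an impact problem*, arXiv:2004.09948; *Diffusion and chaos in a bouncing ball model*, arXiv:2004.09921.

[7] A. Ruiz-Herrera and P. J. Torres, SIAM J. Appl. Dyn. Syst. **12**, 383 (2013).

[8] F. Takens, *Abundance of generic homoclinic tangencies in real-analytic families of diffeomorphisms*, Bol. Soc. Brasil. Mat. **22**, 191 (1992). For a discussion and a complex analogue, see R. Dujardin, arXiv:2306.08160.

[9] L. Mora and M. Viana, Acta Math. **171**, 1 (1993).

[10] M. Benedicks and L.-S. Young, Invent. Math. **112**, 541 (1993); M. Benedicks and M. Viana, Invent. Math. **143**, 375 (2001); Q. Wang and L.-S. Young, Commun. Math. Phys. **218**, 1 (2001).

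[11] S. Newhouse, Publ. Math. IHÉS **50**, 101 (1979); C. Robinson, Commun. Math. Phys. **90**, 433 (1983); J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).

[12] M. Benedicks and L. Carleson, Ann. Math. **133**, 73 (1991).

[13] T. Caby, *Existence of SRB measures for some Rössler systems*, arXiv:2611.23279.

[14] S. B. Angenent, Ergodic Theory Dynam. Systems **10**, 15 (1990).

[15] N. K. Gavrilov and L. P. Shil'nikov, Math. USSR Sb. **17**, 467 (1972); **19**, 139 (1973).
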